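\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\enl}{endol}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
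\newcommand{\bV}{\mathbf V}
\newcommand{\bI}{\mathbf I}

\title{\bf On controlled Wild algebras over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every finite-dimensional algebra $A$ of infinite representation type over a perfect field is finitely controlled Wild. For a suitable finite extension $\ell$ of the field, the category of all $\ell\langle x,y\rangle$-modules embeds in the category of all $A$-modules, fully up to a nilpotent ideal. This ideal consists of the morphisms which factor through direct sums of copies of one finite-dimensional module. In particular, every $\ell$-algebra is the endomorphism algebra of an $A$-module modulo such an ideal.
\end{abstract}

\section{Introduction}

We fix a perfect field $k$, finite or infinite, and a finite-dimensional $k$-algebra $A$. The category of all left $A$-modules is written $A\Mod$. Given a module $C$, the class $\Add C$ consists of the direct summands of direct sums of copies of $C$, and $\add C$ is its analogue for finite direct sums. We write $\Hom_A(X,Y)_C$ for the space of morphisms $X\to Y$ which factor through a module in $\Add C$.

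When $A$ has finite representation type, every $A$-module is a direct sum of finite-dimensional ones, see \cite[(4.4)]{RT}. Algebras of infinite type are divided into tame and wild according to their finite-dimensional modules. Ringel found that this division disappears for hereditary algebras once modules of any dimension are admitted. For instance, the Kronecker algebra is \emph{strictly Wild}: the category $k\langle x,y\rangle\Mod$ has a full exact embedding in its module category, see \cite{R1} and \cite{R2}. The capital letter signals that all modules are considered.

The title of \cite{R2}, \emph{Tame algebras are Wild}, expresses the expectation that this is a general phenomenon. Full embeddings cannot exist in general, since over a local algebra every non-simple module has a non-zero nilpotent endomorphism. The standard substitute is Ringel's notion of a controlled embedding, see \cite{R3} and \cite{H}. The case where one finite-dimensional module controls the embedding was studied by Gregory and Prest in \cite{GP}. Accordingly, we call $A$ \emph{finitely controlled Wild} if there are a finite extension $\ell$ of $k$, a finite-dimensional $A$-module $C$, and a faithful exact $k$-linear functor $\Phi:\ell\langle x,y\rangle\Mod\to A\Mod$ such that
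$$\Hom_A(\Phi M,\Phi N)=\Phi\Hom(M,N)\oplus\Hom_A(\Phi M,\Phi N)_C$$
for all $M$ and $N$, with the second summand contained in the radical. The extension $\ell$ is unavoidable, as $A$ may itself be an algebra over a larger field.

A weaker statement was conjectured by Simson in \cite[Conjecture $1_\infty$]{S}: an algebra of infinite type has arbitrarily large indecomposable modules. He verified it for several classes of algebras. The strongest general result known to us is the following recent theorem of \cite{E}, which settles that conjecture over algebraically closed fields.

\begin{theorem}[Enomoto]
Suppose that $k$ is algebraically closed and $A$ has infinite representation type. There is an exact functor $\Psi$, from the Kronecker modules without simple injective summands to $A\Mod$, which preserves indecomposability and reflects isomorphism classes. For modules $T,T'$ without simple summands, there are retractions $\Hom_A(\Psi T,\Psi T')\to\Hom(T,T')$, compatible with composition, whose kernels are nilpotent when $T=T'$.
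\end{theorem}

Enomoto points out that he works with this nilpotence in place of the factorization condition of \cite{GP}. He also notes that his argument is tied to algebraically closed fields, because it extends three explicit constructions of Bongartz \cite{Bo2} for minimal representation-infinite algebras. Over perfect fields, there is a representation embedding for the finite-dimensional modules over a principal ideal domain, see \cite{BPS1}.

Our main result gives the factorization, and it holds over every perfect field.

\begin{theorem}\label{main}
Suppose that $A$ has infinite representation type. Then there are a finite extension $\ell$ of $k$, a finite-dimensional $A$-module $C$, and $n\in\mathbb N$ such that every finitely generated $\ell$-algebra $B$ admits a faithful exact $k$-linear functor $\Phi:B\Mod\to A\Mod$, commuting with direct sums, with the following properties:
\begin{enumerate}
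\item For all $B$-modules $M$ and $N$, we have
$$\Hom_A(\Phi M,\Phi N)=\Phi\Hom_B(M,N)\oplus\Hom_A(\Phi M,\Phi N)_C.$$
\item If $n$ morphisms $\Phi M_0\to\Phi M_1\to\cdots\to\Phi M_n$ all factor through $\Add C$, then their composition is zero.
\item $\dim_k\Phi M=\max\{\aleph_0,\dim_kM\}$, for every $M\neq0$.
\end{enumerate}
\end{theorem}

It yields a characterization of infinite representation type.

\begin{corollary}\label{cor}
The following are equivalent:
\begin{enumerate}
\item $A$ has infinite representation type;
\item $A$ is finitely controlled Wild;
\item There are a finite extension $\ell$ of $k$ and a finite-dimensional $A$-module $C$ such that, for each infinite cardinal $\lambda$ and each non-zero $\ell$-algebra $S$ of dimension at most $\lambda$, some $A$-module $X$ of dimension $\lambda$ satisfies $\End_A(X)\cong S\ltimes\Hom_A(X,X)_C$, where the ideal $\Hom_A(X,X)_C$ is nilpotent.
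\end{enumerate}
\end{corollary}

The choice $S=\ell$ gives Simson's conjecture over perfect fields. For algebraically closed $k$, the third statement without the description of the ideal already follows from \cite{E} and \cite{GS}. We do not treat imperfect fields; see (\ref{last}).

The proof does not use the classification of minimal representation-infinite algebras, except through the second Brauer--Thrall theorem. We start from a generic module $G$, finite-dimensional over $k(t)$, whose radical endomorphisms factor through direct sums of finite-dimensional modules. A lattice $\cG$ in $G$ over the projective line defines a functor $\cE\mapsto\Gamma(\cG\otimes\cE)$ from sheaves to $A$-modules. To each morphism between its values we attach a \emph{symbol}, which is a matrix over $\End_A(G)/\rad\End_A(G)$. We show that the morphisms with zero symbol factor through one fixed class $\Add C$, and that the possible symbols are determined by the poles allowed in $\cE$.

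Two ingredients have precedents. Encoding a system of subspaces by infinite sets of poles is a classical device for torsion-free abelian groups, see \cite{BB}, and Ringel's construction for the Kronecker algebra is of this kind. Factorizations of radical endomorphisms of a generic module through objects $X\otimes_kk(t)$, with $X$ finite-dimensional, and the comparison of the two actions of $t$ on morphisms, appear for tame algebras in \cite{BPS2}.

We use freely the classification of finite-dimensional Kronecker modules, see \cite[\S4.3]{Be}, and the cohomology of vector bundles on the projective line. Tensor products of vector spaces are over $k$, unless another ring is indicated, and $K:=k(t)$.

\section{Generic modules of minimal endolength}

From now on, $A$ has infinite representation type. In this section we choose the module $G$ and the field $\ell$.

\begin{remark}\label{endofinite}
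The \emph{endolength} $\enl(Y)$ of an $A$-module $Y$ is its length over $\End_A(Y)$. A module is \emph{generic} if it is indecomposable, infinite-dimensional, and of finite endolength. We need two facts from \cite[\S4]{CB}.
\begin{enumerate}
\item A module $Y$ of finite endolength is a direct sum of copies of finitely many indecomposable modules. Every indecomposable direct summand of $Y$ has endolength at most $\enl(Y)$.
\item The endomorphism algebra of an indecomposable module of finite endolength is local, with nilpotent radical.
\end{enumerate}
\end{remark}

\begin{definition}
A generic module $G$ is \emph{admissible} if the division algebra $\End_A(G)/\rad\End_A(G)$ is finite-dimensional over a central subfield $k(t)$, with $t$ transcendental over $k$.
\end{definition}

\begin{lemma}\label{summands}
Let $Y$ be an $A\otimes K$-module with $\dim_KY<\infty$. Then every infinite-dimensional indecomposable direct summand $G$ of the $A$-module $Y$ is an admissible generic module.
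\end{lemma}

\begin{proof}
Since $\enl(Y)\le\dim_KY$, the module $G$ is generic. Put $D=\End_A(G)/\rad\End_A(G)$. The morphisms $G\to Y$ which are not sections form a subspace $\mathfrak r$, and $V=\Hom_A(G,Y)/\mathfrak r$ is a non-zero $K$-$D$-bimodule. Fix $0\ne g\in G$. Evaluation at $g$ gives a $K$-linear map $V\to Y/\mathfrak rg$. It is injective, because a morphism killing $g$ belongs to $\mathfrak r$. Thus $\dim_KV<\infty$.

The algebra $D^{op}$ embeds in $\End_K(V)$, so it satisfies a polynomial identity. By Kaplansky's theorem \cite{K}, it is finite-dimensional over its centre $D_0$. The field $D_0$ embeds in any residue field of the finite-dimensional commutative $K$-algebra $KD_0\subseteq\End_K(V)$. Hence $D_0$ is finitely generated over $k$, of transcendence degree at most one. If it were algebraic over $k$, then $D$ would be finite-dimensional over $k$, and so would $G$, which has finite endolength. Therefore $G$ is admissible.
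\end{proof}

\begin{lemma}\label{existence}
There is an admissible generic $A$-module.
\end{lemma}

\begin{proof}
Let $\bar k$ be an algebraic closure of $k$ and $\bar A=A\otimes\bar k$. A finite-dimensional $\bar A$-module is defined over a finite extension of $k$. So, over $A$, it is a direct sum of copies of a finite-dimensional module. Each $A$-module $X$ is a direct summand of $X\otimes\bar k$. It follows that $\bar A$ has infinite representation type.

The second Brauer--Thrall theorem, see \cite{Ba} and \cite{Bo1}, now gives a number $d$ such that the variety of $d$-dimensional $\bar A$-modules has infinitely many $\mathrm{GL}_d$-orbits. Take a minimal closed invariant subvariety with infinitely many orbits. It is irreducible and has no dense orbit, so it contains two different orbits of maximal dimension. Join a point of each one by an irreducible curve in this subvariety. No orbit contains a cofinite subset of the curve, since its closure would contain both points.

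Choose a separating element $t$ of the function field of the curve, and an algebraic closure $\Omega$ of that field. As $k$ is perfect, the coordinates of the generic point of the curve generate a finite separable extension $K'$ of $K=k(t)$. This point defines an $A\otimes K'$-module $Y$. By (\ref{summands}), it suffices to show that the $A$-module $Y$ has an infinite-dimensional indecomposable summand.

Otherwise $Y\in\Add X$, for some finite-dimensional $X$, by (\ref{endofinite}). Put $S=\End_A(X)$. Then $H=\Hom_A(X,Y)$ is a finitely generated right $S\otimes K$-module which is projective over $S$. The algebra $(S/\rad S)\otimes K$ is semisimple, and
$$\Tor_1^{S\otimes K}(H,(S/\rad S)\otimes K)\cong\Tor_1^S(H,S/\rad S)=0.$$
So $H$ is projective over $S\otimes K$, and $Y\cong H\otimes_SX$ is a direct summand of some $A\otimes K$-module $X^m\otimes K$. By separability, $Y\otimes_{K'}\Omega$ is a direct summand of $Y\otimes_K\Omega$, and hence of $X^m\otimes\Omega$. Indecomposable finite-dimensional $\bar A$-modules remain indecomposable over $\Omega$. Thus $Y\otimes_{K'}\Omega\cong X'\otimes_{\bar k}\Omega$, for an $\bar A$-module $X'$. The orbit of $X'$ then contains the generic point of the curve, and so a cofinite subset of it, a contradiction.
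\end{proof}

\begin{proposition}\label{G}
There is a generic $A$-module $G$ such that $E=\End_A(G)$, $J=\rad E$, and $D=E/J$ satisfy:
\begin{enumerate}
\item $E$ contains a subfield $\ell(t)$, where $\ell$ is finite over $k$ and $t$ is transcendental. The image of $t$ is central in $D$, and $\dim_KG<\infty$.
\item Every element of $D$ which is algebraic over $k$ and commutes with $\ell$ belongs to $\ell$.
\item $J$ consists of the endomorphisms which factor through a direct sum of finite-dimensional modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an admissible generic module $G$ of minimal endolength, with $D$ finite-dimensional over the central subfield $k(\bar t)$. A subfield of $D$ which is finite over $k$ has degree at most $\dim_{k(\bar t)}D$. So there is a maximal one $\ell$, and (2) holds.

Since $\ell$ is separable over $k$ and $J$ is nilpotent, Newton's method lifts a primitive element of $\ell$ to a root in $E$ of its minimal polynomial. Thus we may assume that $\ell\subseteq E$. Let
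$$\varepsilon=\textstyle\sum_ia_i\otimes b_i\in\ell\otimes\ell$$
be the separability idempotent, so $\sum_ia_ib_i=1$ and $(c\otimes1)\varepsilon=(1\otimes c)\varepsilon$, for $c\in\ell$. If $t'\in E$ lifts $\bar t$, then $t=\sum_ia_it'b_i$ lifts $\bar t$ and commutes with $\ell$. The non-zero elements of $\ell[t]$ are units of the local algebra $E$, so $\ell(t)\subseteq E$. Moreover, $\dim_KG=\enl(G)\dim_KD$ is finite. This proves (1).

The module $JG$ is a proper $E$-submodule of $G$. Hence it is an $A\otimes K$-module of finite $K$-dimension with $\enl(JG)<\enl(G)$. By (\ref{endofinite}), (\ref{summands}), and minimality, it is a direct sum of finite-dimensional $A$-modules. Every element of $J$ factors through $JG$.

Conversely, suppose that $e\in E$ factors through a direct sum of finite-dimensional modules, and take $0\neq g\in G$. Then $e(g)=e'(g)$, where $e'\in E$ factors through a finite subsum. Neither $e'$ nor $e-e'$ is injective, so both lie in $J$, and so does $e$.
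\end{proof}

We keep $G$, $E$, $J$, $D$, $\ell$, $t$, and $\varepsilon$ fixed for the rest of the paper.

\section{The symbol of a morphism}

All sheaves are quasi-coherent sheaves on the projective line over $k$, with function field $K$, and they are tensored over its structure sheaf $\cO$. We put $\cO(j)=\cO(j\infty)$, and identify the closed points other than $\infty$ with the monic irreducible polynomials $p\in k[t]$. A \emph{lattice} in a finite-dimensional $K$-space $Y$ is a coherent subsheaf of the constant sheaf $Y$, with generic stalk $Y$. Two lattices in $Y$ agree at almost all points.

\begin{definition}
Let $V$ be a $k$-space of any dimension. A \emph{$V$-sheaf} is a sheaf $\cE$ with $\cO\otimes V\subseteq\cE\subseteq K\otimes V$. It is \emph{unbounded} if $V$ is spanned by vectors $v$ such that $\cE\cap(K\otimes v)$ contains line bundles $\cO(\Pi)\otimes v$, with $\Pi$ an effective divisor of arbitrarily large degree.
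\end{definition}

A $V$-sheaf is flat. It is a directed union of vector bundles which are generically generated by global sections, that is, of finite direct sums of line bundles $\cO(j)$ with $j\ge0$.

\begin{notation}
A Kronecker module is a pair of linear maps $a,b:N_0\to N_1$. A sheaf $\cE$ determines the Kronecker module $N(\cE)$, with $N(\cE)_0=\Gamma(\cE)$ and $N(\cE)_1=\Gamma(\cE(1))$, where $a$ and $b$ are the multiplications by the sections $1$ and $t$ of $\cO(1)$. For $j\geq0$, the module $N(\cO(j))$ is indecomposable preprojective of dimension $(j+1,j+2)$, and it is generated by its first space. Coherent torsion sheaves give regular modules.

Let $\cE$ be a $V$-sheaf. The submodule of $N(\cE)$ generated by $V$ is the projective module $N(\cO\otimes V)$. Since $H^1(\cO)=H^1(\cO(1))=0$, we have
\begin{equation}\label{quot}
N(\cE)/N(\cO\otimes V)=N(\cE/\cO\otimes V),
\end{equation}
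which is a union of finite-dimensional regular modules.
\end{notation}

\begin{lemma}\label{unbounded}
Let $\cE$ be an unbounded $V$-sheaf. Then $H^1(\cY\otimes\cE)=0$, for every vector bundle $\cY$. Moreover, $N(\cE)$ has no non-zero morphism to a finite-dimensional preprojective module.
\end{lemma}

\begin{proof}
Choose a basis of $V$ formed by vectors $v$ as in the definition. The direct sum of the sheaves $\cE\cap(K\otimes v)$ has a torsion cokernel in $\cE$. Each of them is a directed union of line bundles whose degrees tend to infinity. This gives the first claim.

A morphism from $N(\cE)$ to a given preprojective module vanishes on $N(\cO(\Pi)\otimes v)$ when $\deg\Pi$ is large. So it vanishes on $V$, and it is zero by (\ref{quot}).
\end{proof}

\begin{notation}
Choose a lattice $\cG$ in $G$ which is stable under $A$ and $\ell$. After a twist, we may assume that $H^1(\cG(-1))=0$. For a sheaf $\cE$, consider the $A$-module
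$$F(\cE)=\Gamma(\cG\otimes\cE).$$
If $\cE$ is a $V$-sheaf, then $F(\cE)\subseteq F(K\otimes V)=G\otimes V$.

Put $U_0=\Gamma(\cG)$ and $U_1=\Gamma(\cG(-1))$, and let $a,b:U_1\to U_0$ be the multiplications by $1$ and $t$. Each $A$-module $Y$ gives a Kronecker module $RY$, with $(RY)_i=\Hom_A(U_i,Y)$ and maps induced by $a$ and $b$. The functor $R$ has a left adjoint $L$. Here $LN$ is the quotient of $(U_0\otimes N_0)\oplus(U_1\otimes N_1)$ by the elements
$$au\otimes m-u\otimes am\quad\text{and}\quad bu\otimes m-u\otimes bm,\qquad u\in U_1,\ m\in N_0.$$
Both functors commute with direct sums and preserve finite-dimensional modules.
\end{notation}

\begin{lemma}\label{adjoint}
For every $V$-sheaf $\cE$, the multiplication map $LN(\cE)\to F(\cE)$ is an isomorphism.
\end{lemma}

\begin{proof}
This map is defined and natural for all sheaves. For $\cO$ and $\cO(-1)$, it is the identity of $U_0$ and of $U_1$, respectively. For $j\ge0$, there is an exact sequence
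$$0\to\cO(-1)^j\to\cO^{j+1}\to\cO(j)\to0.$$
It remains exact under $N$ and under $F$, because $H^1$ vanishes on $\cO(-1)$, $\cO$, and $\cG(-1)$. Since $L$ is right exact, the lemma holds for $\cO(j)$. Finally, $N$, $L$, and $F$ commute with directed colimits.
\end{proof}

So the morphisms $\varphi:F(\cE)\to Y$ correspond to the morphisms $\psi:N(\cE)\to RY$, by the rule $\psi(m)(u)=\varphi(um)$. We call $\psi$ the \emph{adjoint} of $\varphi$. If $\psi$ factors through a Kronecker module $N'$, then $\varphi$ factors through $LN'$. If $\varphi$ factors through an $A$-module $X$, then $\psi$ factors through $RX$.

\begin{remark}\label{ZW}
The action of $K$ on $G$ makes $RG$ a finite-dimensional Kronecker module over $K$. Decompose it into indecomposables over $K$. The preprojective ones, the preinjective ones, and the regular ones at $\infty$ are defined over $k$. The others have the form $(K[T]/(\chi^j);1,T)$, with $\chi\in K[T]$ monic irreducible. If $\chi$ divides a non-zero polynomial of $k[T]$, then $\chi\in k[T]$, and the summand is again defined over $k$. Collecting summands, we get a decomposition over $K$
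$$RG=Z\oplus W,\qquad Z=Z'\otimes K,$$
where $Z'$ is a finite-dimensional Kronecker module over $k$. In $W$, the map $a$ is bijective, and $T=a^{-1}b\in\End_K(W_0)$ is such that $p(T)$ is invertible for all $0\neq p\in k[T]$.

In particular, no finite-dimensional regular Kronecker module over $k$ has a non-zero morphism to $W$. The same holds for the preinjective modules, which are quotients of regular ones.
\end{remark}

\begin{lemma}\label{toW}
Let $\cE$ be a $V$-sheaf and $V'$ a $k$-space. Restriction to $V$ is a bijection from the morphisms $N(\cE)\to W\otimes V'$ to the linear maps $s:V\to W_0\otimes V'$. The morphism corresponding to $s$ sends $\sum_jr_j\otimes v_j\in\Gamma(\cE)$ to $\sum_jr_j(T)s(v_j)$.
\end{lemma}

\begin{proof}
The formula defines a morphism on $N(K\otimes V)$, and so on $N(\cE)$. A morphism which vanishes on $V$ is zero, by (\ref{quot}) and (\ref{ZW}).
\end{proof}

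\begin{definition}
Let $\cE$ be an unbounded $V$-sheaf and $\varphi:F(\cE)\to G\otimes V'$ a morphism of $A$-modules. Write its adjoint as $\psi=\psi_Z+\psi_W$, according to $R(G\otimes V')=(Z\otimes V')\oplus(W\otimes V')$. The \emph{symbol} of $\varphi$ is
$$\sigma(\varphi)=\psi_W|_V:V\to W_0\otimes V'.$$
This applies, in particular, to the morphisms $F(\cE)\to F(\cE')$, where $\cE'$ is a $V'$-sheaf.
\end{definition}

\begin{proposition}\label{zero}
A morphism $\varphi:F(\cE)\to G\otimes V'$, with $\cE$ unbounded, has symbol zero if and only if it factors through a direct sum of finite-dimensional modules.
\end{proposition}

\begin{proof}
If $\sigma(\varphi)=0$, then $\psi_W=0$, by (\ref{toW}). So $\psi$ factors through $Z\otimes V'\in\Add Z'$, and $\varphi$ factors through $\Add LZ'$.

Conversely, if $\varphi$ factors as stated, then $\psi$ factors through a direct sum of finite-dimensional indecomposable Kronecker modules. By (\ref{unbounded}), the components of the first factor in the preprojective summands are zero. By (\ref{ZW}), the other summands map to zero in $W\otimes V'$.
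\end{proof}

\begin{remark}\label{D}
Take $\cE=K$ and $V=V'=k$. We obtain a $K$-linear map $\sigma:E\to W_0$. It is surjective by (\ref{toW}), and its kernel is $J$ by (\ref{zero}) and (\ref{G})(3). We use it to identify $W_0$ with $D$.

If $\psi$ is the adjoint of $e\in E$, then $\psi(t)(u)=e(tu)$. Hence $T\sigma(e)=\psi_W(t)=\sigma(et)$. As $t$ is central in $D$, we get that
$$T\text{ is the multiplication by }t\text{ on }D.$$

From now on, a symbol is a linear map $s:V\to D\otimes V'$. We compose such maps after extending them to morphisms of right $D$-modules $D\otimes V\to D\otimes V'$.

A linear map $\tilde s:V\to E\otimes V'$ defines a morphism $[\tilde s]:G\otimes V\to G\otimes V'$. It sends $g\otimes v$ to $\sum_je_j(g)\otimes v'_j$, where $\tilde s(v)=\sum_je_j\otimes v_j'$. By construction, the symbol of its restriction to $F(\cE)$ is $\tilde s$ modulo $J$.
\end{remark}

\begin{lemma}\label{mult}
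If $\cE$ and $\cE'$ are unbounded, then $\sigma(\varphi'\varphi)=\sigma(\varphi')\sigma(\varphi)$, for all morphisms $\varphi:F(\cE)\to F(\cE')$ and $\varphi':F(\cE')\to G\otimes V''$.
\end{lemma}

\begin{proof}
Lift the two symbols to linear maps $\tilde s:V\to E\otimes V'$ and $\tilde s':V'\to E\otimes V''$. On $F(\cE)$, we have
$$\varphi'\varphi-[\tilde s'][\tilde s]=(\varphi'-[\tilde s'])\varphi+[\tilde s'](\varphi-[\tilde s]).$$
By (\ref{zero}), the right side factors through a direct sum of finite-dimensional modules, so its symbol is zero. By (\ref{D}), the symbol of $[\tilde s'][\tilde s]$ is $\sigma(\varphi')\sigma(\varphi)$.
\end{proof}

\section{The control module}

The factorization in (\ref{zero}) is a factorization of a morphism into $G\otimes V'$. When $\varphi$ takes values in $F(\cE')$, we need one inside $F(\cE')$. For this we study the lattice which $\cG$ induces in $RG$.

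\begin{notation}\label{lattices}
The sheaves $\cH_i=\Hom_A(U_i,\cG)$, for $i=0,1$, are lattices in $(RG)_i$. They form a Kronecker module $\cH$ of vector bundles. Since $\Hom_A(U_i,-)$ is the kernel of a finite matrix over $A$, every $V$-sheaf $\cE$ satisfies
$$RF(\cE)=\Gamma(\cH\otimes\cE).$$
Put $\cZ=\cH\cap Z$, and let $\cL$ be the projection of $\cH_0$ to $W_0=D$, which is a lattice in $D$. The quotient $\cH/\cZ$ embeds in $W$, so
\begin{equation}\label{cap}
\Gamma(\cH\otimes\cE)\cap(Z\otimes V)=\Gamma(\cZ\otimes\cE).
\end{equation}
Choose an effective divisor $\Theta$, of degree $\theta$, with $Z'\otimes\cO(-\Theta)\subseteq\cZ$. Choose a finite set $\Sigma$ of closed points, containing $\infty$ and the support of $\Theta$, outside of which
$$\cZ=Z'\otimes\cO\qquad\text{and}\qquad\cH=\cZ\oplus(\cH\cap W).$$
\end{notation}

\begin{lemma}\label{split}
Let $\cE\subseteq\cE'$ be $V$-sheaves such that $\cQ=\cE'/\cE$ vanishes at the points of $\Sigma$ and $H^1(\cE(-\Theta))=0$. Then we have a split exact sequence of Kronecker modules
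$$0\to\Gamma(\cZ\otimes\cE)\to\Gamma(\cZ\otimes\cE')\to\Gamma(\cZ\otimes\cQ)\to0,$$
and its last term is a direct sum of copies of $Z'$.
\end{lemma}

\begin{proof}
The sequence is left exact. Since $\cZ$ and $Z'\otimes\cO(-\Theta)$ agree on the support of $\cQ$, its last term is $Z'\otimes\Gamma(\cQ(-\Theta))$. Restrict the second morphism to the submodule $Z'\otimes\Gamma(\cE'(-\Theta))$. We obtain the tensor product of $Z'$ with the surjective linear map $\Gamma(\cE'(-\Theta))\to\Gamma(\cQ(-\Theta))$, which is a split epimorphism.
\end{proof}

\begin{definition}\label{C}
Take a closed point $q\notin\Sigma$. For $j\ge\theta$, apply (\ref{split}) to $\cO(j\infty)\subseteq\cO(j\infty+q)$. It shows that $\Gamma(\cZ(j+\deg q))$ is the direct sum of $\Gamma(\cZ(j))$ and copies of $Z'$. Thus the finite-dimensional module
$$Z''=Z'\oplus\bigoplus_{\theta\le j<\theta+\deg q}\Gamma(\cZ(j))$$
satisfies $\Gamma(\cZ(j))\in\add Z''$, for all $j\ge\theta$. The \emph{control module} is $C=LZ''$. We fix $n\geq 2$ such that $(\rad\End_A(C))^{n-1}=0$.
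\end{definition}

\begin{remark}\label{SX}
Let $X$ be an indecomposable direct summand of $C$. For an $A$-module $Y$, denote by $S_X(Y)$ the quotient of $\Hom_A(X,Y)$ by the morphisms which are not sections. The functor $S_X$ commutes with direct sums, and $S_X(Y)\neq0$ if and only if $X$ is isomorphic to a direct summand of $Y$.

Let $X\to X'$ be a left almost split morphism of finite-dimensional modules. A morphism $X\to Y$ which does not factor through it is a section into each finite-dimensional submodule containing its image. So it is a pure monomorphism, and it splits because $X$ is finite-dimensional. Hence $S_X(Y)$ is the cokernel of $\Hom_A(X',Y)\to\Hom_A(X,Y)$.

Let $\cS_X$ be the cokernel of the morphism of vector bundles $\Hom_A(X',\cG)\to\Hom_A(X,\cG)$. Its generic stalk is $S_X(G)=0$, so it has finite support. The kernel and the image of this morphism are vector bundles. Therefore (\ref{unbounded}) gives
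\begin{equation}\label{SXF}
S_X(F(\cE))=\Gamma(\cS_X\otimes\cE),\quad\text{for every unbounded }\cE.
\end{equation}
Keeping $C$ fixed, we enlarge $\Sigma$ so that it contains the supports of all the sheaves $\cS_X$.
\end{remark}

\begin{notation}\label{systems}
Fix $r\ge2$ and disjoint countably infinite sets $P_0,\dots,P_r$ of closed points outside $\Sigma$, with union $P$. A \emph{system} $\bV=(V;V_0,\dots,V_r)$ is a $k$-space with $r+1$ subspaces. Morphisms of systems are linear maps which respect these subspaces.

Let $\cE(\bV)$ be the $V$-sheaf whose stalk at a closed point $p$ is
$$\cO_p\otimes V+p^{-1}\cO_p\otimes V_i\quad\text{if }p\in P_i,\qquad\qquad\cO_p\otimes V\quad\text{if }p\notin P.$$
Put $F\bV=F(\cE(\bV))$. Since $H^1(\cG)=0$, there is a natural exact sequence
\begin{equation}\label{exact}
0\to U_0\otimes V\to F\bV\to\bigoplus_{i=0}^r\bigoplus_{p\in P_i}(p^{-1}\cG_p/\cG_p)\otimes V_i\to0.
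\end{equation}

We say that $\bV$ is \emph{split} if $V=V_0\oplus V_1$ and $V_0\cap V_i=0$, for all $i\ge1$. In this case $\cE(\bV)$ is unbounded.

Three systems with $V=k$ will be used. For $i=0,1$, the split system $\bI_i$ has $V_i=k$ and all its other subspaces zero. The system $\bI$ has all its subspaces equal to $k$. Their sheaves are denoted by $\cO(P_i)$ and $\cO(P)$, and they are unbounded.
\end{notation}

\begin{proposition}\label{control}
Let $\bV$ and $\bV'$ be split systems. A morphism $\varphi:F\bV\to F\bV'$ has symbol zero if and only if it factors through $\Add C$.
\end{proposition}

\begin{proof}
One implication is contained in (\ref{zero}). Suppose that $\sigma(\varphi)=0$. By (\ref{toW}) and (\ref{cap}), the adjoint of $\varphi$ takes values in $N'=\Gamma(\cZ\otimes\cE(\bV'))$.

For $i=0,1$, choose a finite subset $\Pi_i\subseteq P_i$ whose degree, as a divisor, is at least $\theta$. We can apply (\ref{split}) to the inclusion
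$$(\cO(\Pi_0)\otimes V_0')\oplus(\cO(\Pi_1)\otimes V_1')\subseteq\cE(\bV').$$
It shows that $N'$ is a direct sum of copies of $\Gamma(\cZ(\deg\Pi_0))$, $\Gamma(\cZ(\deg\Pi_1))$, and $Z'$. So $N'\in\Add Z''$, and $\varphi$ factors through $LN'\in\Add C$.
\end{proof}

\section{Symbols of morphisms between systems}

We now determine enough of the possible symbols to recover the morphisms of systems.

\begin{lemma}\label{poles}
Let $\bV$ and $\bV'$ be split systems, and let $s$ be the symbol of a morphism $F\bV\to F\bV'$. Then:
\begin{enumerate}
\item $s(V_i)\subseteq D\otimes V_i'$, for all $i$.
\item $s(V_0)\subseteq\Gamma(\cL)\otimes V_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $\psi_W$ of the adjoint maps $\Gamma(\cE(\bV))$ into $\Gamma(\cL\otimes\cE(\bV'))$. Take $v\in V_i$ and put $w=s(v)$. For $p\in P_i$, both $v$ and $p^{-1}\otimes v$ are global sections of $\cE(\bV)$. By (\ref{toW}) and (\ref{D}), both $w$ and $p^{-1}w$ are global sections of $\cL\otimes\cE(\bV')$. Looking at the stalk at $p$, we obtain
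\begin{equation}\label{stalk}
w\in p\cL_p\otimes V'+\cL_p\otimes V_i',\quad\text{for all }p\in P_i.
\end{equation}
A non-zero element of $D$ belongs to $p\cL_p$ for only finitely many $p$. So the image of $w$ in $D\otimes(V'/V_i')$ is zero, which proves (1).

Now let $i=0$. We must show that $w\in\cL_p\otimes V'$, for each closed point $p$. This is clear for $p\notin P$, and it follows from (\ref{stalk}) for $p\in P_0$. If $p\in P_j$ with $j\ge1$, then the image of $w$ in $D\otimes(V'/V_j')$ lies in $\cL_p\otimes(V'/V_j')$. But $w\in D\otimes V_0'$, and $V_0'$ embeds in $V'/V'_j$. Hence $w\in\cL_p\otimes V_0'$.
\end{proof}

\begin{remark}\label{Delta}
Let $\Delta\subseteq D$ be the set of symbols of the endomorphisms of $F\bI_0$. By (\ref{mult}), it is a subalgebra of $D$. It contains $\ell$, because $\cG$ is stable under $\ell$. By (\ref{poles}), it is contained in $\Gamma(\cL)$, so it is finite-dimensional over $k$. Therefore, by (\ref{G})(2), the centralizer of $\ell$ in $\Delta$ is $\ell$.
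\end{remark}

\begin{proposition}\label{algebraic}
Let $\bV$ and $\bV'$ be split systems. The symbol $s$ of any morphism $\varphi:F\bV\to F\bV'$ satisfies $s(V_0)\subseteq\Delta\otimes V_0'$.
\end{proposition}

\begin{proof}
Take $v\in V_0$ and a linear form $\gamma:V'\to k$. We have to show that $\delta=(1\otimes\gamma)s(v)$ belongs to $\Delta$. By (\ref{poles}), we know that $\delta\in\Gamma(\cL)$.

View $v$ and $\gamma$ as morphisms of systems $\bI_0\to\bV$ and $\bV'\to\bI$. The composition $F(\gamma)\varphi F(v):F\bI_0\to F\bI$ has symbol $\delta$. Let
$$\psi:N(\cO(P_0))\to\Gamma(\cH\otimes\cO(P))$$
be its adjoint. We will correct $\psi$ so that it has no poles outside $P_0$.

Put $\cQ=\cO(P)/\cO(P_0)$, and consider the projection
$$\pi:\Gamma(\cH\otimes\cO(P))\to\Gamma(\cH\otimes\cQ)=\Gamma(\cZ\otimes\cQ)\oplus\Gamma((\cH\cap W)\otimes\cQ).$$
The decomposition holds because $P$ is disjoint from $\Sigma$. The second component of $\pi\psi$ is the polar part of $\psi_W$ along $P\setminus P_0$. For $m\in\Gamma(\cO(P_0))$, we have $\psi_W(m)=m\delta$, which has no pole there. These elements $m$ generate $N(\cO(P_0))$. Hence $\pi\psi$ takes values in $\Gamma(\cZ\otimes\cQ)$.

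By (\ref{unbounded}), we can apply (\ref{split}) to $\cO(P_0)\subseteq\cO(P)$. We obtain a morphism $\psi':N(\cO(P_0))\to\Gamma(\cZ\otimes\cO(P))$ with $\pi\psi'=\pi\psi$. Then $\psi-\psi'$ takes values in $\Gamma(\cH\otimes\cO(P_0))=RF\bI_0$, and its component in $W$ is $\psi_W$. So it is the adjoint of an endomorphism of $F\bI_0$ with symbol $\delta$.
\end{proof}

\section{Removal of summands and proof of the main theorem}

The modules $F\bV$ may have direct summands in $\add C$, which come from the points of $\Sigma$. They must be removed, functorially, before the morphisms with zero symbol become nilpotent.

\begin{proposition}\label{eta}
The functor $F$, on split systems, has an idempotent natural endomorphism $\eta$ such that $\sigma(\eta_\bV)$ is the identity and the image of $\eta_\bV$ has no non-zero direct summand in $\add C$.
\end{proposition}

\begin{proof}
Let $X$ run through the indecomposable direct summands of $C$. The sheaves $\cE(\bV)$ and $\cO\otimes V$ agree on the support of $\cS_X$. So (\ref{SXF}) gives a natural isomorphism
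\begin{equation}\label{SXV}
S_X(F\bV)\cong\Gamma(\cS_X)\otimes V,
\end{equation}
for split systems and for $\bI$.

For $i=0,1$, each space $S_X(F\bI_i)$ is thus finite-dimensional. Lift a basis of it over $\End_A(X)/\rad\End_A(X)$, for one $X$ in each isomorphism class. We get a module $Y_i\in\add C$ and a morphism $Y_i\to F\bI_i$ which becomes bijective under every $S_X$. By (\ref{SXV}), the composition $Y_i\to F\bI_i\subseteq F\bI$ has the same property. Splitting off the indecomposable summands of $Y_i$ one at a time, we see that this composition has a retraction $\rho_i:F\bI\to Y_i$.

Given a split system $\bV$, we have inclusions
$$(F\bI_0\otimes V_0)\oplus(F\bI_1\otimes V_1)\subseteq F\bV\subseteq(F\bI\otimes V_0)\oplus(F\bI\otimes V_1).$$
They yield natural morphisms
$$\iota:(Y_0\otimes V_0)\oplus(Y_1\otimes V_1)\to F\bV\quad\text{and}\quad\rho:F\bV\to(Y_0\otimes V_0)\oplus(Y_1\otimes V_1),$$
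with $\rho\iota=1$. By (\ref{SXV}), each $S_X(\iota)$ is bijective. So $\eta=1-\iota\rho$ is idempotent, and every $S_X$ vanishes on its image. Finally, $\sigma(\iota\rho)=0$, by (\ref{zero}).
\end{proof}

\begin{lemma}\label{nil}
Let $Y_0,\dots,Y_n$ be $A$-modules without non-zero direct summands in $\add C$. If the morphisms $f_i:Y_{i-1}\to Y_i$ factor through $\Add C$, then $f_n\cdots f_1=0$.
\end{lemma}

\begin{proof}
Write $f_i=g_ih_i$, where $h_i:Y_{i-1}\to C^{(I_i)}$ and $g_i:C^{(I_i)}\to Y_i$. Each $h_{i+1}g_i$ is a column-finite matrix over $\End_A(C)$. Its entries lie in the radical, since otherwise an indecomposable summand of $C$ would split off from $Y_i$. By the choice of $n$ in (\ref{C}), a product of $n-1$ such matrices is zero.
\end{proof}

\noindent{\bf Proof of the main Theorem (\ref{main}):}
The data $\ell$, $C$, and $n$ have already been chosen. Let $B$ be a finitely generated $\ell$-algebra, and take generators $\gamma_2=1,\gamma_3,\dots,\gamma_r$ of $B$ as a $k$-algebra. We use this number $r$ in (\ref{systems}). A $B$-module $M$ determines the split system $\bV(M)$ with
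$$V=M\oplus M,\quad V_0=0\oplus M,\quad V_1=M\oplus0,\quad V_i=\{(m,\gamma_im)\mid m\in M\},$$
for $2\le i\le r$. Write $FM$ for $F\bV(M)$. By (\ref{exact}), this is an exact functor of $M$ which commutes with direct sums.

\medskip
\noindent\emph{Step 1: The functor.} The field $\ell$ acts on $FM$ through $\cG$, and also through $M$. The two actions commute and are natural in $M$. So $\varepsilon=\sum_ia_i\otimes b_i\in\ell\otimes\ell$ defines an idempotent natural endomorphism of $FM$, with symbol
$$\sigma(\varepsilon)(v)=\textstyle\sum_ia_i\otimes b_iv.$$
The endomorphism $\varepsilon'=\eta\varepsilon\eta$ has the same symbol, by (\ref{mult}) and (\ref{eta}). Then $\varepsilon'^2-\varepsilon'$ has symbol zero. It may be viewed as an endomorphism of the image of $\eta$, so $(\varepsilon'^2-\varepsilon')^n=0$, by (\ref{control}) and (\ref{nil}).

Choose $h\in\mathbb Z[u]$ which is congruent to $u$ modulo $u^2-u$ and idempotent modulo $(u^2-u)^n$. Then $e=h(\varepsilon')$ is an idempotent natural endomorphism of $FM$, with $e=\eta e\eta$ and $\sigma(e)=\sigma(\varepsilon)$. Define $\Phi M$ as the image of $e$.

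Being a direct summand of $F$, the functor $\Phi$ is exact and commutes with direct sums. Moreover, $\Phi M$ is a direct summand of the image of $\eta$. So property (2) follows from (\ref{eta}) and (\ref{nil}).

\medskip
\noindent\emph{Step 2: The morphisms.} We identify $\Hom_A(\Phi M,\Phi N)$ with $e\Hom_A(FM,FN)e$. Take $\varphi$ in this space, with symbol $s$. By (\ref{poles})(1), applied to $i=0,1,2$, we have $s=g\oplus g$, for a linear map $g:M\to D\otimes N$. For the remaining indices, the same statement gives
$$g(\gamma m)=(1\otimes\gamma)g(m),\quad\text{for all }\gamma\in B.$$
By (\ref{algebraic}), we have $g(M)\subseteq\Delta\otimes N$.

Fix $m\in M$ and put $w=g(m)$. We write left and right multiplication on the factor $D$ by juxtaposition. The equalities $s=\sigma(\varepsilon)s$ and $s=s\sigma(\varepsilon)$ give
$$w=\textstyle\sum_ia_i\,(1\otimes b_i)w\qquad\text{and}\qquad w=\sum_ig(b_im)\,a_i=\sum_i((1\otimes b_i)w)\,a_i.$$
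Since $(c\otimes1)\varepsilon=(1\otimes c)\varepsilon$, it follows that $cw=(1\otimes c)w=wc$, for all $c\in\ell$. By (\ref{Delta}), we obtain $w\in\ell\otimes N$, and hence $w\in\varepsilon(\ell\otimes N)$.

The map $N\to\varepsilon(\ell\otimes N)$ which sends $z$ to $\varepsilon(1\otimes z)$ is an isomorphism of $B$-modules. Its inverse is the multiplication. Thus there is a unique $f\in\Hom_B(M,N)$ with $g(m)=\varepsilon(1\otimes f(m))$, for all $m$. This equation says exactly that $s$ is the symbol of $\Phi(f)=F(f)e$.

So there is a unique $f$ such that $\varphi-\Phi(f)$ has symbol zero. By (\ref{control}), the functor $\Phi$ is faithful and property (1) holds.

\medskip
\noindent\emph{Step 3: The dimension.} Let $M\ne0$. Since $P$ is countable, (\ref{exact}) gives $\dim_k\Phi M\le\max\{\aleph_0,\dim_kM\}$. Since $\sigma(e)\neq0$, the module $\Phi M$ is infinite-dimensional, by (\ref{zero}).

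There is a subspace $V''\subseteq V$ with $\Phi M\subseteq G\otimes V''$ and $\dim_kV''\le\dim_k\Phi M$. Then $\sigma(e)(V)\subseteq D\otimes V''$. We may take the elements $a_i$ linearly independent and $b_1\neq0$. It follows that $V=b_1V\subseteq V''$, which proves (3).
\hfill$\square$

\medskip
\noindent{\bf Proof of the Corollary (\ref{cor}):}
Assume (1). Statement (2) is the case $B=\ell\langle x,y\rangle$ of (\ref{main}), since an ideal with property (2) of that theorem lies in the radical.

For (3), we use the theorem of G\"obel and Simson \cite[(1.2)]{GS}: over a field $\ell$, every algebra generated by at most $\lambda$ elements, with $\lambda$ infinite, is the endomorphism algebra of a Kronecker module of dimension $\lambda$. Take such a module $M$ for $S$, and apply (\ref{main}) to the Kronecker algebra over $\ell$. Then $X=\Phi M$ has the required properties.

Assume (2), and take $M=\ell\langle x,y\rangle/(y)$. Then $\End_A(\Phi M)$ is an extension of $\ell[x]$ by an ideal contained in the radical. So $\Phi M$ is indecomposable and infinite-dimensional. If we assume (3), the choice $S=\ell$ also gives an infinite-dimensional indecomposable module. In both cases, $A$ has infinite representation type by \cite[(4.4)]{RT}.
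\hfill$\square$

\begin{remark}\label{last}
The hypothesis that $k$ is perfect was used only in \S2. It served to obtain an admissible generic module in (\ref{existence}), and to know that $\ell$ is separable in (\ref{G}). Thus (\ref{main}) holds over any field, for each algebra which has a generic module $G$ as in (\ref{G}) with $\ell$ separable. We have not shown that such a module exists for every algebra of infinite type over an imperfect field.
\end{remark}

\end{document}
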